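\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\qS}{\overline S}
\newcommand{\LG}{\mathbf G}
\newcommand{\Hol}{\mathbf H}
\newcommand{\Pf}{\mathcal P}
\newcommand{\hg}{\mathcal{HG}}
\newcommand{\Mat}{\mathrm{Mat}_N(\mathbb R)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{An Explicit Retraction onto Generalized Gauge Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Fleischhack's slice theorem for the action of the
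generalized gauge group $\Gb$ on the space $\Ab$ of generalized connections.
The structure group is an arbitrary compact Lie group.

First, finitely many loops are chosen whose holonomies span the holonomy group
linearly in a faithful representation. Then the retraction onto the gauge orbit
is written down as a product of three matrices. Its continuity and equivariance
can be read off from this formula. No other slice theorem is assumed, and
neither stabilizers nor quotient spaces occur in the proof. The openness of the
strata follows as a corollary.
\end{abstract}

\section{Introduction}

The configuration space of a gauge theory is a space of orbits, and the basic
tool for its local study is a slice theorem. Such a theorem provides an
invariant neighbourhood of each orbit together with an equivariant retraction
onto that orbit. For compact Lie groups acting on completely regular spaces it
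is due to Mostow \cite{Mostow}; see also \cite{Palais,Bredon}. For Sobolev
connections, Kondracki and Rogulski \cite{KR} proved a slice theorem and used it
to stratify the orbit space.

In the framework of Ashtekar, Isham and Lewandowski \cite{AI,AL}, connections
are replaced by arbitrary homomorphisms from the path groupoid of a manifold $M$
to a compact Lie group $\LG$. The gauge group becomes $\Gb=\LG^M$. It is
compact, but not a Lie group unless $\LG$ is trivial, so Mostow's theorem does
not apply to it. Fleischhack showed that slices exist nevertheless. This is the
main theorem of \cite{Strat}, and it is taken up again in his study of the
Gribov problem \cite{Gribov}.

The proof in \cite{Strat} is the only one we know in the literature. It uses the
descending chain condition for closed subgroups of $\LG$ to select finitely many
loops, quotes the slice theorem for $\LG^n$, and lifts a slice from there to
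$\Ab$. Most of the work lies in the lifting. The retraction is defined on
representatives, so it has to be shown to be well defined; this needs the
description of the stabilizers in \cite{Types}. Its continuity is then obtained
from three auxiliary maps and the coset spaces of two stabilizers. Another proof
could be assembled from Velhinho's equivariant product decomposition of $\Ab$
\cite[Theorem~1]{Velhinho}, by applying Mostow's theorem to the factor
$\Hom(\hg,\LG)$, where $\hg$ is the group of loops. That route leaves the
construction of the retraction to the general slice theorem.

In this paper the retraction is given by a formula, equation \eqref{eq:F} below.
We choose the loops so that their holonomies \emph{span} the holonomy group
linearly. Along the gauge orbit, every loop holonomy is then a fixed linear
combination of these finitely many matrices. The linear combination still makes
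sense off the orbit, and this removes the lifting problem.

Several ingredients are taken from earlier work. The reduction to finitely many
loops, and the use of paths from the base point to all other points, come from
\cite{Strat}. Splitting a path by means of such paths is the usual tree gauge;
for $\Ab$ see \cite{Velhinho}. Replacing a subgroup by a tuple that generates
its matrix algebra is a known device for algebraic groups, namely the generic
tuples of Bate, Martin, R\"ohrle and Tange \cite[Definition~5.4]{BMRT}. The
nearest point lemma is classical, and we prove it by the inequality familiar
from Federer's sets of positive reach \cite[Section~4]{Federer}. Our
contribution is formula \eqref{eq:F} and the proof it gives.

\medskip
The paper is arranged as follows. Section~\ref{sec:prel} lists the definitions
and the two textbook facts that we assume. Section~\ref{sec:model} sets up a
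finite-dimensional model of a gauge orbit. The slice theorem is proved in
Section~\ref{sec:slice}, and the openness of the strata in
Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prel}

We work in the setting of \cite{Strat}, writing $A,B$ for generalized
connections and $g,u$ for generalized gauge transforms.

\begin{itemize}
\item $\LG$ is a compact Lie group, not necessarily connected, and $M$ is a
connected manifold with base point $m$.

\item $\Pf$ is the groupoid of paths in $M$, that is, of finite products of
edges of graphs, modulo reparametrizations and retracings. The smoothness class
is fixed but arbitrary. The paths from $x$ to $y$ form the non-empty set
$\Pf_{xy}$, and $\hg:=\Pf_{mm}$. For each $x\in M$ we fix a path
$\gamma_x\in\Pf_{mx}$, taking $\gamma_m$ to be trivial.

\item An element $A\in\Ab$ is a map $h_A:\Pf\to\LG$ such that
$h_A(\gamma\delta)=h_A(\gamma)h_A(\delta)$ whenever $\gamma$ ends where $\delta$
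starts. Its holonomy group is $\Hol_A:=h_A(\hg)$.

\item The group $\Gb$ of all maps $g:M\to\LG$, $x\mapsto g_x$, acts on $\Ab$
from the right by
\begin{equation}\label{eq:action}
h_{A\circ g}(\gamma)=g_x^{-1}\,h_A(\gamma)\,g_y,\qquad\gamma\in\Pf_{xy}.
\end{equation}

\item $\Ab$ carries the coarsest topology for which $A\mapsto h_A(\gamma)$ is
continuous for every $\gamma\in\Pf$. This is the topology defined in
\cite{Strat} by means of graphs, since every edge is a path and every path is a
finite product of edges.

\item We assume two facts about compact Lie groups.
\begin{enumerate}
\item[(a)] Every compact Lie group is isomorphic to a closed subgroup of some
orthogonal group $O(N)$ \cite[Theorem~III.4.1]{BtD}.
\item[(b)] Every orbit of a smooth action of a compact Lie group is a compact
embedded submanifold \cite[Section~VI.1]{Bredon}.
\end{enumerate}
By (a), we may and do take $\LG\subseteq O(N)\subseteq\Mat$.
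\end{itemize}

\section{A Finite-Dimensional Model of the Orbit}\label{sec:model}

Fix a connection $A\in\Ab$.

\subsection{Spanning Loops}

As $\Mat$ is finite-dimensional, there are loops $\alpha_1,\dots,\alpha_n\in\hg$
whose holonomies $a_i:=h_A(\alpha_i)$ span the linear hull of $\Hol_A$. Give
$V:=\Mat^n$ the scalar product $\langle v,w\rangle=\sum_i\tr(v_i^Tw_i)$. The
group $\LG$ acts on $V$ by the linear isometries $v\circ k:=(k^{-1}v_ik)_i$. The
reduction mapping
\[
\varphi:\Ab\to V,\qquad
\varphi(B):=\bigl(h_B(\alpha_1),\dots,h_B(\alpha_n)\bigr),
\]
is continuous, sends $A$ to $a:=(a_1,\dots,a_n)$, and satisfies
$\varphi(B\circ g)=\varphi(B)\circ g_m$ by \eqref{eq:action}.

For every $\gamma\in\Pf_{xy}$, the holonomy of $A$ along the loop
$\gamma_x\gamma\gamma_y^{-1}$ can be written as $\sum_ic_i(\gamma)a_i$. Fix such
real coefficients and put $L_\gamma(v):=\sum_ic_i(\gamma)v_i$. Then
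$L_\gamma:V\to\Mat$ is linear, and for all $v\in V$ and $k\in\LG$
\begin{equation}\label{eq:L}
L_\gamma(a)=h_A(\gamma_x)\,h_A(\gamma)\,h_A(\gamma_y)^{-1},\qquad
L_\gamma(v\circ k)=k^{-1}L_\gamma(v)\,k .
\end{equation}

\subsection{Nearest Points}

Let $O:=a\circ\LG\subseteq V$.

\begin{lemma}\label{lem:near}
There is an $\varepsilon>0$ such that each point $v$ of the open invariant set
$W:=\{v\in V\mid\dist(v,O)<\varepsilon\}$ has exactly one nearest point $p(v)$
in $O$. The map $p:W\to O$ is continuous and $\LG$-equivariant, and $p(a)=a$.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto the normal space of the submanifold
$O$ at $a$. There is a $C>0$ with
\[
|Q(b-a)|\le C\,|b-a|^2\qquad\text{for all }b\in O.
\]
For $|b-a|$ less than some $\delta>0$ this is Taylor's theorem, because near $a$
the set $O$ is the graph, over its tangent space, of a smooth map whose value
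and derivative vanish at the origin. For $|b-a|\ge\delta$ any $C\ge1/\delta$
will do. Put $\varepsilon:=1/(2C)$.

Let $v\in W$. It has a nearest point in the compact set $O$. After moving $v$ by
an element of $\LG$, we may assume that $a$ is such a point. Then $v-a$ is
normal to $O$ at $a$, and $|v-a|<\varepsilon$. So for every $b\in O$ other than
$a$,
\[
|v-b|^2-|v-a|^2=|b-a|^2-2\langle v-a,Q(b-a)\rangle
\ge\bigl(1-2C|v-a|\bigr)\,|b-a|^2>0 .
\]
This proves uniqueness. Equivariance follows, as $\LG$ acts by isometries
preserving $O$, and $p(a)=a$ is clear. If $v_j\to v$ in $W$, then every
accumulation point of the sequence $p(v_j)$ is a nearest point to $v$, hence
equals $p(v)$. Since $O$ is compact, $p(v_j)\to p(v)$.
\end{proof}

\section{Slice Theorem for $\Ab$}\label{sec:slice}

The following is the main theorem of \cite{Strat}.

\begin{theorem}[Fleischhack]\label{thm:slice}
Every gauge orbit in $\Ab$ has a tubular neighbourhood. That is, every
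$A\in\Ab$ lies in a set $\qS\subseteq\Ab$ with these two properties:
\begin{itemize}
\item the set $\qS\circ\Gb$ is open and contains $A\circ\Gb$;
\item $\qS=F^{-1}(\{A\})$ for a continuous $\Gb$-equivariant retraction
$F:\qS\circ\Gb\to A\circ\Gb$.
\end{itemize}
\end{theorem}

\subsection{The Idea}

For every connection $B$ and every $\gamma\in\Pf_{xy}$ we have
\[
h_B(\gamma)=h_B(\gamma_x)^{-1}\;h_B(\gamma_x\gamma\gamma_y^{-1})\;h_B(\gamma_y).
\]
If $B$ is in the orbit of $A$, the middle factor equals $L_\gamma(\varphi(B))$.
If $B$ is only near the orbit, we keep the outer factors and move $\varphi(B)$
to its nearest point in $O$ before applying $L_\gamma$.

\subsection{The Proof}

\begin{proof}
Take $\varphi$, $L_\gamma$, $W$ and $p$ from Section~\ref{sec:model}. The set
$U:=\varphi^{-1}(W)$ is open, is $\Gb$-invariant and contains $A$. For $B\in U$
define $F(B)$ by
\begin{equation}\label{eq:F}
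\boxed{\;h_{F(B)}(\gamma):=
h_B(\gamma_x)^{-1}\;L_\gamma\bigl(p(\varphi(B))\bigr)\;h_B(\gamma_y),
\qquad\gamma\in\Pf_{xy}.\;}
\end{equation}

\begin{enumerate}
\item \emph{$F(B)$ is a connection in $A\circ\Gb$, and $F(A)=A$.}

Write $p(\varphi(B))=a\circ k$ with $k\in\LG$, and define $u\in\Gb$ by
$u_x:=h_A(\gamma_x)^{-1}\,k\,h_B(\gamma_x)$. By \eqref{eq:L}, the right-hand
side of \eqref{eq:F} is $u_x^{-1}h_A(\gamma)u_y$. Thus $F(B)=A\circ u$. For
$B=A$ we can take $k=1$, and then $u=1$.

\item \emph{$F$ is continuous.}

For each fixed $\gamma$, the three factors in \eqref{eq:F} depend continuously
on $B$.

\item \emph{$F$ is equivariant.}

Replacing $B$ by $B\circ g$ turns the three factors into
\[
g_x^{-1}h_B(\gamma_x)^{-1}g_m,\qquad
g_m^{-1}L_\gamma\bigl(p(\varphi(B))\bigr)g_m,\qquad
g_m^{-1}h_B(\gamma_y)g_y .
\]
Their product is $g_x^{-1}h_{F(B)}(\gamma)g_y$, so $F(B\circ g)=F(B)\circ g$. In
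particular $F(A\circ g)=A\circ g$, and $F$ is a retraction of $U$ onto
$A\circ\Gb$.

\item \emph{The set $\qS:=F^{-1}(\{A\})$ contains $A$ and satisfies
$\qS\circ\Gb=U$.}

We have $A\in\qS\subseteq U$, and $U$ is invariant. Conversely, if $B\in U$ and
$F(B)=A\circ u$, then $B\circ u^{-1}\in\qS$ by step~3.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The slice is explicit as well. In step~1 we have $u_m=k$, whence
$\varphi(F(B))=p(\varphi(B))$ and $h_{F(B)}(\gamma_x)=h_B(\gamma_x)$. This gives
the inclusion ``$\subseteq$'' in
\[
\qS=\bigl\{B\in U\bigm| p(\varphi(B))=a
\text{ and }h_B(\gamma_x)=h_A(\gamma_x)\text{ for all }x\in M\bigr\}.
\]
The other inclusion is step~1 with $k=1$. So $\qS$ is the set called $\qS_0$ in
\cite{Strat}, formed with the slice $p^{-1}(\{a\})\cap\LG^n$ in $\LG^n$.
\end{remark}

\section{Openness of the Strata}\label{sec:open}

The type $\Typ(A)$ is the conjugacy class in $\LG$ of the centralizer
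$Z(\Hol_A)$. Types are ordered by reverse inclusion: $t\le t'$ if some group in
$t$ contains some group in $t'$. The next statement, also from \cite{Strat}, can
be obtained without describing the stabilizers in $\Gb$.

\begin{corollary}
For every type $t$, the set $\Ab_{\ge t}:=\{A\in\Ab\mid\Typ(A)\ge t\}$ is open.
Hence the connections of type $t$ form a relatively open subset of those of type
at most $t$.
\end{corollary}

\begin{proof}
Let $A\in\Ab_{\ge t}$, let $U$ be the open neighbourhood of $A$ constructed
above, and let $B\in U$ with $p(\varphi(B))=a\circ k$. Any $z\in Z(\Hol_B)$
fixes $\varphi(B)$, and therefore fixes $a\circ k$. So $kzk^{-1}$ commutes with
all $a_i$, and by linearity with $\Hol_A$. Thus
$kZ(\Hol_B)k^{-1}\subseteq Z(\Hol_A)$, that is, $\Typ(B)\ge\Typ(A)\ge t$. The
second claim follows by intersecting $\Ab_{\ge t}$ with the set of connections
of type at most $t$.
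\end{proof}

\section{Summary and Discussion}

We have proved the slice theorem of \cite{Strat} for every compact Lie structure
group, every smoothness class of paths and every orbit. The proof consists of a
choice of spanning vectors, one quadratic inequality and formula \eqref{eq:F}.
It rests only on the textbook facts (a) and (b) of Section~\ref{sec:prel}.

The simplification comes from defining $F$ through its parallel transports. The
gauge transform $u$ with $F(B)=A\circ u$ is determined only up to the stabilizer
of $A$, so a definition in terms of $u$ leads to questions about representatives
and quotient topologies. In \eqref{eq:F} the transform $u$ does not appear; it
serves only to check that $F(B)$ lies in the orbit. Compactness of $\Ab$ or
$\Gb$ is not needed either.

Finally, we used nothing about $\Pf$ except that it is a connected groupoid.
Theorem~\ref{thm:slice} therefore holds, with the same proof, for
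$\Hom(\Pf,\LG)$ with the topology of pointwise convergence, where $\Pf$ is any
such groupoid. The theorems of \cite{Strat} on the denseness of the strata and
on the measure of the generic stratum do depend on the paths available in $M$.
They are separate from the slice theorem and are not treated here.

\end{document}
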